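\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dft}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}_p}
\newcommand{\cS}{\mathcal{S}_p}
\newcommand{\cB}{\mathcal{B}_p}
\newcommand{\Bc}{\mathcal{B}^{\rm cen}_p}
\newcommand{\hS}{\widehat{\mathcal{S}}_p}
\newcommand{\tS}{\widetilde{\mathcal{S}}_p}
\newcommand{\hB}{\widehat{\mathcal{B}}_p}
\newcommand{\tB}{\widetilde{\mathcal{B}}_p}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Syl}{{\rm Syl}_p}

\begin{document}

\title[Fixed point sets of arbitrary $p$-subgroups]{On fixed point sets of arbitrary $p$-subgroups acting on centric and distinguished collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

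\begin{abstract}
Let $G$ be a finite group of parabolic characteristic $p$, or more generally one in which the centralizer of the center of a Sylow $p$-subgroup has characteristic $p$. The fixed point set of any $p$-subgroup $T$ on the complex of centric radical $p$-subgroups of $G$ is shown to be equivariantly homotopy equivalent to the same complex for $C_G(T)$. It is contractible exactly when $C_G(T)$ has characteristic $p$. We also characterize the finite groups in which the fixed point sets on the distinguished collection can be computed inside centralizers, and we show that no local formula holds for all finite groups.
\end{abstract}

\section{Introduction}

The centric radical $p$-subgroups of a finite group $G$ form a complex $\Delta=\Bc(G)$ which generalizes the building of a group of Lie type, and agrees up to homotopy with many of the sporadic geometries. The fixed point sets $\Delta^T$ of the $p$-subgroups $T$ control the nonprojective part of its Lefschetz module.

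\medskip
Maginnis and Onofrei studied these sets for $G$ of parabolic characteristic $p$. In that case $\Delta$ is equivalent to the collection $\hS(G)$ of distinguished $p$-subgroups. Write $C=C_G(T)$ and $\overline C=C/O_p(C)$. For $T$ of order $p$ they proved that $\Delta^T$ is contractible if $C$ has characteristic $p$, and that otherwise $\Delta^T\simeq\hS(\overline C)$, provided that $\overline C$ has parabolic characteristic $p$ \cite[Thm.~4.12]{mo2}. The strongest later result known to us is also theirs \cite[Thms.~3.3 and 3.6]{mo4}. It allows any $p$-subgroup $T$, but in the noncontractible case it requires a suitably placed section of $TC$ of parabolic characteristic $p$.

\medskip
We remove all hypotheses on $T$ and $C$, and we weaken the hypothesis on $G$. Say that $G$ has {\it central characteristic} $p$ if the centralizer of the center of a Sylow $p$-subgroup has characteristic $p$. This includes the groups of parabolic characteristic $p$ and, for $p=2$, all symmetric groups. Our main result, Theorem \ref{main}, gives for such $G$ and for every $p$-subgroup $T$ an $N_G(T)$-homotopy equivalence
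$$\Bc(G)^T\simeq\Bc(C_G(T)).$$
It also shows that this complex is contractible only if $C$ has characteristic $p$. When $p$ is odd and $O_{p'}(C)=1$, the complex is a product over the components of $C$. Finally, the theorem gives a necessary and sufficient condition for the earlier formula $\Delta^T\simeq\hS(\overline C)$, which can fail. As an application we find the maximal vertices of the Lefschetz module of $\Delta$, and show that this module is projective if and only if $G$ has local characteristic $p$.

\medskip
One would like to drop the hypothesis on $G$ as well. This is impossible: in a general finite group, neither $\Bc(G)^T$ nor $\hS(G)^T$ is determined by $N_G(T)$ (Proposition \ref{nonlocal}). For the distinguished collection we locate the exact boundary. The sets $\hS(G)^T$ can all be computed inside the centralizers if and only if every radical subgroup which contains a $p$-central element has one in its center (Theorem \ref{boundary}). For the centric collection our hypothesis is sufficient but not necessary, as groups with abelian Sylow subgroups show, and we do not have an exact criterion.

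\medskip
Section 2 fixes notation and lists the results we quote. Section 3 treats the distinguished collection of an arbitrary finite group. The main theorem is proved in Section 4, and Section 5 contains the application to Lefschetz modules and the examples.

\section{Notation, terminology and standard results}

All groups are finite, and $p$ is a prime dividing the order of $G$.

\smallskip
A $p$-subgroup $R$ of a group $H$ is {\it radical} if $R=O_p(N_H(R))$. Such an $R$ contains every $p$-subgroup normalized by $N_H(R)$; in particular $O_p(H)\leq R$ and $O_p(C_H(R))=Z(R)$. Iterating $P\mapsto O_p(N_H(P))$ leads to the {\it radical closure} of $P$, a radical subgroup which contains $P$ and is normalized by $N_H(P)$. A $p$-subgroup $R$ is {\it centric} if $Z(R)\in\Syl(C_H(R))$. In that case $Z(R)$ contains the center of each Sylow $p$-subgroup containing $R$.

\begin{ntn}
We write $\cS(H)$ for the poset of nontrivial $p$-subgroups, $\cB(H)$ for the radical subgroups, and $\Bc(H)$ for the centric radical subgroups. The trivial subgroup is allowed in the last two whenever it satisfies the definition. A {\it collection} is a set of $p$-subgroups closed under conjugation. For a set $\cC$ of $p$-subgroups, $\cC^T$, $\cC_{\geq T}$ and $\cC_{\leq T}$ consist of the members normalized by $T$, containing $T$, and contained in $T$, respectively. Posets are identified with their order complexes, and $\simeq_A$ denotes $A$-equivariant homotopy equivalence. {\it Acyclic} means that the reduced homology with coefficients in $\mathbb F_p$ vanishes; the empty poset is not acyclic.
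\end{ntn}

\begin{thm}\label{top}
\begin{itemize}
\item[(1)] \cite{qu78,tw91} Equivariant poset maps $f\leq g$ are equivariantly homotopic.
\item[(2)] \cite[pp.~420--421]{gr02}, \cite[Prop.~4.3]{mo2} Let $A$ act on $H$ by automorphisms, and let $\cC$ be an $A$-invariant set of $p$-subgroups of $H$ closed under $p$-overgroups in $H$. If $\cC'$ is $A$-invariant and $\cC\cap\cB(H)\subseteq\cC'\subseteq\cC$, then $\cC'\hookrightarrow\cC$ is an $A$-homotopy equivalence.
\item[(3)] If a collection $\cC$ in $G$ is closed under $p$-overgroups and $T$ is a $p$-subgroup, then $\cC_{\geq T}\hookrightarrow\cC^T$ is an $N_G(T)$-homotopy equivalence.
\item[(4)] (Smith theory) If a $p$-group $V$ acts on a finite poset $Y$, and $Y^T$ is acyclic for some $T\leq V$, then $Y^V$ is acyclic.
\end{itemize}
\end{thm}

For (2), let $P\in\cC\setminus\cC'$ and $O=O_p(N_H(P))>P$. The maps $Q\geq N_Q(P)\leq N_Q(P)O\geq O$ contract $\cC_{>P}$ equivariantly, and \cite[Prop.~1.7]{tw91} applies. In (3) the homotopy inverse is $P\mapsto PT$. For (4), apply Smith's theorem along a subnormal series from $T$ to $V$.

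\medskip
A group $H$ has {\it characteristic} $p$ if $C_H(O_p(H))\leq O_p(H)$, or equivalently if $F^*(H)=O_p(H)$. Such a group has no components and $O_{p'}(H)=1$, and its normal subgroups have characteristic $p$. A group has {\it local} (respectively {\it parabolic}) {\it characteristic} $p$ if all its $p$-local subgroups (respectively those containing a Sylow $p$-subgroup) have characteristic $p$.

\begin{prop}[{\cite{sol74}; see \cite[Props.~2.4 and 2.5]{mo2}}]\label{charp}
Let $P\leq Q$ be $p$-subgroups of $H$. Then $C_H(P)$ has characteristic $p$ if and only if $N_H(P)$ does, and in that case so does $C_H(Q)$. If $H$ has characteristic $p$, then so do $C_H(P)$ and $N_H(P)$.
\end{prop}

\begin{dft}
Let $\cX(H)$ be the collection of $p$-subgroups $P$, possibly trivial, such that $C_H(P)$ has characteristic $p$. The group $H$ has {\it central characteristic} $p$ if $Z(S)\in\cX(H)$ for $S\in\Syl(H)$.
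\end{dft}

The collection $\cX(H)$ is closed under $p$-overgroups. Parabolic characteristic $p$ implies central characteristic $p$, since $S\leq N_H(Z(S))$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If $P$ is a $p$-subgroup and $N_H(P)$ normalizes a member of $\cX(H)$, then $P\in\cX(H)$.
\item[(b)] If $R\in\cX(H)$ is radical, then $C_H(R)=Z(R)$.
\item[(c)] Let $H$ have central characteristic $p$. Then $\cX(H)\cap\cB(H)=\Bc(H)$, and the center of each member of $\Bc(H)$ lies in $\cX(H)$. Moreover $\Bc(H)\simeq_{{\rm Aut}(H)}\cX(H)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $N_H(P)$ normalizes $R\in\cX(H)$, then it is the normalizer of $P$ in the group $N_H(R)$ of characteristic $p$.

(b) The group $C_H(R)$ has characteristic $p$ and centralizes $O_p(C_H(R))=Z(R)$.

(c) The center of a centric subgroup contains a conjugate of $Z(S)$. Now use (b) and Theorem \ref{top}(2).
\end{proof}

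The classification of the finite simple groups enters only through the next two results. The {\it reduced Lefschetz character} of an $A$-poset $Y$ is the virtual character $g\mapsto\chi(Y^g)-1$ afforded by the augmented rational chain complex.

\begin{thm}\label{cfsg}
\begin{itemize}
\item[(1)] {\rm (Aschbacher and Kleidman \cite{ak90}; see also \cite[\S6]{ps} and \cite[\S6]{pit})} If $A$ is almost simple, then the reduced Lefschetz character of $\cS(A)$ is nonzero.
\item[(2)] {\rm (Gross \cite{gro82}; Glauberman, Guralnick, Lynd and Navarro \cite{ggln})} Let $p$ be odd and $O_{p'}(M)=1$. An automorphism of $M$ of $p$-power order which centralizes a Sylow $p$-subgroup is inner.
\end{itemize}
\end{thm}

\section{Distinguished collections in arbitrary finite groups}

An element of order $p$ is {\it $p$-central} if it lies in the center of a Sylow $p$-subgroup. Following \cite{mo1,mo2}, $\tS(G)$ consists of the $p$-subgroups which contain a $p$-central element, and $\hS(G)$ of the {\it distinguished} subgroups, whose centers contain one. Their radical members form $\tB(G)$ and $\hB(G)$. If $G$ has parabolic characteristic $p$, then $\Bc(G)=\hB(G)=\tB(G)$ and this collection is $G$-homotopy equivalent to $\hS(G)$ \cite[Props.~3.5 and 3.7]{mo2}.

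\smallskip
The next result isolates what is needed to move a fixed point set into the centralizer. The retraction in its proof is modeled on that of \cite[proof of Thm.~3.3]{mo4}.

\begin{prop}\label{localize}
Let $\cC$ be a collection in $G$ closed under $p$-overgroups, and assume that $Z(R)\in\cC$ for every $R\in\cC\cap\cB(G)$. Let $T$ be a $p$-subgroup, and let $H$ be either $C_G(T)$ or $N_G(T)$. Then there are $N_G(T)$-homotopy equivalences
$$\cC^T\simeq\cC_{\leq H}\simeq\cC\cap\cB(H),$$
and $Z(R)\in\cC$ for every $R\in\cC\cap\cB(H)$.
\end{prop}

\begin{proof}
Let $\cC'=\{Q\in\cC_{\geq T}\mid Q\cap H\in\cC\}$. If $Q\in\cC_{\geq T}$ is radical in $G$, then $Z(Q)\leq Q\cap H$, so $Q\in\cC'$. By Theorem \ref{top}(2) and (3), the inclusions $\cC'\subseteq\cC_{\geq T}\subseteq\cC^T$ are $N_G(T)$-homotopy equivalences. The maps $P\mapsto PT$ and $Q\mapsto Q\cap H$ between $\cC_{\leq H}$ and $\cC'$ satisfy
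$$P\leq PT\cap H,\qquad (Q\cap H)T\leq Q,$$
so they are inverse equivalences. The second equivalence of the statement is Theorem \ref{top}(2).

Now let $R\in\cC\cap\cB(H)$, and let $Q$ be the radical closure of $RT$ in $G$. Then $Z(Q)\in\cC$. This group lies in $C_H(R)$ and is normalized by $N_H(R)$. Hence $Z(Q)\leq O_p(C_H(R))=Z(R)$, and $Z(R)\in\cC$.
\end{proof}

\begin{thm}\label{boundary}
For any finite group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\hB(G)=\tB(G)$;
\item[(ii)] $\hS(G)^T\simeq_{N_G(T)}\hS(G)_{\leq C_G(T)}$ for every $p$-subgroup $T$.
\end{itemize}
When they hold, $\hB(G)$, $\hS(G)$ and $\tS(G)$ are $G$-homotopy equivalent, and $\hS(G)^T$ is $N_G(T)$-homotopy equivalent to the poset of radical subgroups of $C_G(T)$ which contain a $p$-central element of $G$.
\end{thm}

\begin{proof}
Assume (i). The collection $\tS(G)$ is closed under $p$-overgroups and its radical members are distinguished. Theorem \ref{top}(2) therefore gives $\hB(G)\simeq_G\tS(G)\simeq_G\hS(G)$, and Proposition \ref{localize} applies to $\tS(G)$. With $C=C_G(T)$, it shows that $\tS(G)^T\simeq\tS(G)_{\leq C}$ and that
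$$\tS(G)\cap\cB(C)\subseteq\hS(G)_{\leq C}\subseteq\tS(G)_{\leq C}.$$
These three posets are $N_G(T)$-homotopy equivalent by Theorem \ref{top}(2). This proves (ii) and the final assertions.

\smallskip
Assume (ii), and let $R\in\tB(G)$. Let $Z\leq R$ be generated by a $p$-central element, and set $D=C_G(R)\leq C_G(Z)$. The maps $P\leq PZ\geq Z$ contract $\hS(G)_{\leq C_G(Z)}$ equivariantly under $N_G(Z)$. By (ii) for $T=Z$, the poset $\hS(G)^{ZD}$ is contractible. Now $R$ acts on $Y=\hS(G)^D$, and $Y^Z$ is contractible. By Smith theory $Y^R$ is nonempty, that is, $D$ has a fixed point on $\hS(G)^R$. By (ii) for $T=R$, it has a fixed point $P$ on $\hS(G)_{\leq D}$. Then $P\leq O_p(D)=Z(R)$, so $R$ is distinguished.
\end{proof}

\begin{rem}
Condition (i) holds in parabolic characteristic $p$. It also holds when every element of order $p$ is $p$-central, and when the $p$-central elements are closed under nontrivial commuting products \cite{mo1}. The last case includes $Co_3$ at $p=2$, whose fixed point sets were found in \cite{mo3}.

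Condition (i) fails for $S_{10}$ and $p=2$, where the $2$-central elements are the products of one, four or five disjoint transpositions. A Sylow subgroup $D_8$ of $S_4\leq S_{10}$ has normalizer $D_8\times S_6$, so it is radical. It contains a transposition, but its center is generated by a product of two transpositions.
\end{rem}

\section{Fixed point sets in central characteristic $p$}

\begin{ntn}\label{setup}
In this section $G$ has central characteristic $p$, $\Delta=\Bc(G)$, and $T$ is any $p$-subgroup of $G$. We write $C=C_G(T)$ and $N=N_G(T)$.
\end{ntn}

\begin{prop}\label{first}
Let $H$ be $C$ or $N$. Then $Z(S)\in\cX(H)$ whenever $T\leq S\in\Syl(G)$. The group $H$ has central characteristic $p$, and $\Delta^T\simeq_N\Bc(H)$.
\end{prop}

\begin{proof}
If $T\leq S$ then $Z(S)\leq H$, and $C_H(Z(S))$ is the centralizer or the normalizer of $T$ in $C_G(Z(S))$. It has characteristic $p$ by Proposition \ref{charp}. Given $S_H\in\Syl(H)$, choose $S\geq S_HT$. Then $Z(S)\leq Z(S_H)$, so $H$ has central characteristic $p$.

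Each centric subgroup of $H$ contains a conjugate of $Z(S)$, and hence lies in $\cX(G)$. Conversely, let $R\in\cX(G)\cap\cB(H)$. Then $C_H(R)=C_G(RT)$; for $H=N$ this holds because $T\leq R$. This group has characteristic $p$, so $R$ is centric in $H$ by Lemma \ref{basic}(b). Thus $\cX(G)\cap\cB(H)=\Bc(H)$. By Lemma \ref{basic}(c) we may apply Proposition \ref{localize} to $\cX(G)$, and we obtain $\Delta^T\simeq_N\cX(G)^T\simeq_N\Bc(H)$.
\end{proof}

We next decide when the complex can be replaced by that of a normal subgroup or of a quotient. The first step is a group-theoretic version of a known fact about fusion systems; compare \cite[Lemma~1.20]{aov}.

\begin{lem}\label{meet}
Let $H$ have central characteristic $p$ and let $M\trianglelefteq H$. If $R\in\Bc(H)$, then $R\cap M\in\Bc(M)$.
\end{lem}

\begin{proof}
Set $Q=R\cap M$. The group $O_p(N_M(Q))$ is normalized by $N_H(R)$, so it lies in $R\cap M$. Thus $Q$ is radical in $M$.

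The normal subgroup $Y=C_M(Q)\cap N_H(R)$ of $N_H(R)$ centralizes $Q$ and $R/Q$. Its $p'$-elements therefore centralize $R$ \cite[5.3.2]{gor}, and they are trivial because $C_H(R)=Z(R)$. Hence $Y\leq O_p(N_H(R))=R$. Let $U$ be an $R$-invariant Sylow $p$-subgroup of $C_M(Q)$. Then $N_{UR}(R)=N_U(R)R\leq YR=R$, which forces $U\leq R$. So $U=Z(Q)$ and $Q$ is centric in $M$.
\end{proof}

\begin{prop}\label{normal}
Let $H$ have central characteristic $p$ and let $M\trianglelefteq H$. Then $\Bc(H)\simeq_H\Bc(M)$ if and only if $\Bc(M)\subseteq\cX(H)$. This condition holds if the center of a Sylow $p$-subgroup of $M$ lies in $\cX(H)$.
\end{prop}

\begin{proof}
Suppose that the complexes are equivalent, and let $Q\in\Bc(M)$. Then $N_H(Q)$ fixes a point of $\Bc(H)\subseteq\cX(H)$, so $Q\in\cX(H)$ by Lemma \ref{basic}(a).

Conversely, assume $\Bc(M)\subseteq\cX(H)$, and set
$$\cC'=\{P\in\cX(H)\mid P\cap M\in\cX(H)\}.$$
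By Lemma \ref{meet}, $\cC'$ contains $\Bc(H)$. Theorem \ref{top}(2) and the retraction $P\mapsto P\cap M$ give $H$-homotopy equivalences
$$\Bc(H)\simeq\cC'\simeq\cX(H)_{\leq M}\simeq\cX(H)\cap\cB(M).$$
The last poset contains $\Bc(M)$ by assumption. If $R$ belongs to it, then $C_M(R)\trianglelefteq C_H(R)$ has characteristic $p$, so $R\in\Bc(M)$ by Lemma \ref{basic}(b). The final assertion holds because every centric subgroup of $M$ contains the center of a Sylow $p$-subgroup of $M$.
\end{proof}

\begin{prop}\label{quotient}
Let $M$ have central characteristic $p$ but not characteristic $p$. Set $O=O_p(M)$ and $\overline M=M/O$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Bc(M)\simeq_M\hS(\overline M)$;
\item[(ii)] $N_M(P)$ has characteristic $p$ whenever $P/O$ is generated by a $p$-central element of $\overline M$.
\end{itemize}
When they hold, the equivalence can be chosen ${\rm Aut}(M)$-equivariant. They hold if $\overline M$ has parabolic characteristic $p$.
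\end{prop}

\begin{proof}
Assume (i), and let $P$ be as in (ii). Then $N_M(P)$ fixes the point $P/O$ of $\hS(\overline M)$, so it fixes a point of $\Bc(M)$. Apply Lemma \ref{basic}(a).

Assume (ii), and let $\cC'$ be the poset of full preimages of the members of $\hS(\overline M)$. By (ii), $\cC'\subseteq\cX(M)$. Let $R\in\Bc(M)$ and $R\leq S_M\in\Syl(M)$. Then $O\leq R$ and $Z(S_M)\leq Z(R)$. Since $Z(S_M)\in\cX(M)$ and $O\notin\cX(M)$, the image of $Z(S_M)$ in $\overline M$ is nontrivial. This image is central in $S_M/O$ and in $R/O$, so $R\in\cC'$. Theorem \ref{top}(2) now gives $\Bc(M)\simeq\cC'\cong\hS(\overline M)$, equivariantly under ${\rm Aut}(M)$.

Finally, if $\overline M$ has parabolic characteristic $p$, then in (ii) the quotient $N_M(P)/O$ has characteristic $p$, and hence so does $N_M(P)$.
\end{proof}

The following result detects noncontractibility. It needs no hypothesis on the group.

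\begin{prop}\label{maximal}
Let $H$ be any finite group, and let $V$ be maximal among the $p$-subgroups not in $\cX(H)$. Set $J=N_H(V)$ and $W=J/V$. Then $V$ is radical, $\cX(H)^V\simeq_J\cS(W)$, and the reduced Lefschetz character of $\cS(W)$ is nonzero.
\end{prop}

\begin{proof}
If $O_p(J)>V$, then $O_p(J)\in\cX(H)$, and Lemma \ref{basic}(a) gives $V\in\cX(H)$. So $V=O_p(J)$. The poset $\cX(H)_{\geq V}$ consists of all $p$-subgroups properly containing $V$. The stated equivalence follows from Theorem \ref{top}(3) and the retraction $P\mapsto N_P(V)$.

If $p$ does not divide $|W|$, then $\cS(W)$ is empty and the character is $-1$. So assume that $p$ divides $|W|$. By the maximality of $V$,
\begin{equation}\label{star}
C_J(V\langle x\rangle)\ \text{has characteristic $p$ for each $p$-element }x\in J\setminus V.
\end{equation}

Suppose first that $K=O_{p'}(J)\neq1$. As $V$ centralizes $K$, the group $W$ acts on $K$. By \eqref{star}, $C_K(x)=1$ for every nontrivial $p$-element $x$ of $W$. A nontrivial $p'$-group acted on by an elementary abelian group of order $p^2$ is generated by the centralizers of its nonidentity elements \cite[6.2.4]{gor}. Hence $W$ has $p$-rank one, and $\cS(W)$ retracts onto the discrete set of subgroups of order $p$. There are at least two of these because $O_p(W)=1$. The character is therefore nonzero at the identity.

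\smallskip
Now suppose that $O_{p'}(J)=1$. Since $J$ does not have characteristic $p$, it has a component $L$. Every component centralizes $V$. It also has a central quotient of order divisible by $p$, since otherwise it would lie in $O_{p'}(J)$. So every component contains a $p$-element outside $V$. By \eqref{star}, no $p$-element outside $V$ centralizes a component. Distinct components commute, so $L$ is the only one. It follows that $K_0=C_J(L)/V$ is a normal $p'$-subgroup of $W$, and that $A=W/K_0$ is almost simple.

By Sylow's theorem, every chain in $\cS(A)$ lifts to a chain in $\cS(W)$, uniquely up to conjugation by $K_0$. Thus the augmented rational chain complex of $\cS(A)$ is the complex of $K_0$-coinvariants of that of $\cS(W)$. If the reduced Lefschetz character of $\cS(W)$ were zero, then so would be that of $\cS(A)$. This contradicts Theorem \ref{cfsg}(1).
\end{proof}

We now assemble these results.

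\begin{thm}\label{main}
Let $G$ have central characteristic $p$, for instance parabolic characteristic $p$. Let $T$ be any $p$-subgroup, and use Notation \ref{setup}.
\begin{itemize}
\item[(a)] There is an $N$-homotopy equivalence $\Delta^T\simeq\Bc(C)$. More generally, for $M\trianglelefteq N$ we have $\Delta^T\simeq_N\Bc(M)$ if and only if $C_N(R)$ has characteristic $p$ for all $R\in\Bc(M)$.
\item[(b)] If $C$ has characteristic $p$, then $\Delta^T$ is $N$-contractible. Otherwise $\Delta^T$ is not acyclic.
\item[(c)] Assume that $O_{p'}(C)=1$. If $p=2$, assume also that $F^*(C)$ contains the center of a Sylow $2$-subgroup of $C$. Let $L_1,\dots,L_r$ be the simple quotients of the components of $C$. Then
$$\Delta^T\simeq_N\Bc(L_1)\times\dots\times\Bc(L_r).$$
\item[(d)] Assume that $C$ does not have characteristic $p$, and set $\overline C=C/O_p(C)$. Then $\Delta^T\simeq_N\hS(\overline C)$ if and only if $N_C(P)$ has characteristic $p$ whenever $P/O_p(C)$ is generated by a $p$-central element of $\overline C$.
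\end{itemize}
\end{thm}

\begin{proof}
(a) Use Proposition \ref{first}, and Proposition \ref{normal} with $H=N$.

\smallskip
(b) We have $\Delta^T\simeq_N\cX(G)^T\simeq_N\cX(G)_{\geq T}$. If $T\in\cX(G)$, the last poset is a cone on $T$. Otherwise choose $V\geq T$ maximal among the $p$-subgroups outside $\cX(G)$. By Proposition \ref{maximal} and the Hopf trace formula, $\cX(G)^V$ has nonzero reduced rational homology, so it is not acyclic. By Smith theory $\cX(G)^T$ is not acyclic either.

\smallskip
(c) Set $O=O_p(C)$ and $M=F^*(C)=O\,E(C)$. Let $S_C\in\Syl(C)$ and $S_M=S_C\cap M$. We claim that $Z(S_C)\leq M$. For $p=2$ this is assumed. For odd $p$, Theorem \ref{cfsg}(2) shows that $Z(S_C)$ induces inner automorphisms on $M$, and $C_C(M)\leq M$.

Choose $S\in\Syl(G)$ containing $S_CT$. Then $Z(S)\leq Z(S_C)\leq Z(S_M)$, so $Z(S_M)\in\cX(N)$ by Proposition \ref{first}. Hence $M$ has central characteristic $p$, and $\Delta^T\simeq_N\Bc(M)$ by Propositions \ref{first} and \ref{normal}.

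The map $R\mapsto R/O$ is an isomorphism from $\cB(M)$ to $\cB(M/O)$. If $R/O$ is centric, so is $R$. Conversely let $R\in\Bc(M)$, and let $Y$ be the preimage of $C_{M/O}(R/O)$. A $p'$-element of $Y$ lies in $E(C)$, so it centralizes both $O$ and $R/O$. It therefore lies in $C_M(R)=Z(R)$ and is trivial. Thus $Y\leq O_p(N_M(R))=R$, and $R/O$ is centric. So $\Bc(M)\cong\Bc(L_1\times\dots\times L_r)$.

A radical subgroup of a direct product is the product of its projections, because its normalizer normalizes that product. A product of $p$-subgroups of the factors is radical, or centric, exactly when each of them is. This proves (c).

\smallskip
(d) Combine (a) with Proposition \ref{quotient} for $M=C$.
\end{proof}

\begin{rem}
Part (d) and the last sentence of Proposition \ref{quotient} contain \cite[Thm.~4.12]{mo2}. In \cite[Thm.~3.6]{mo4}, $G$ has parabolic characteristic $p$, and there is a subgroup $M\trianglelefteq N$ between $O=O_p(TC)$ and $TC$ with $M/O$ of parabolic characteristic $p$. Moreover a $p$-central element $z\in C\setminus O$ of $G$ is central in a Sylow $p$-subgroup of $M$. Then $\langle z\rangle\in\cX(N)$, and $M$ has central characteristic $p$ but not characteristic $p$. Propositions \ref{normal} and \ref{quotient} give the conclusion of that theorem, $\Delta^T\simeq\hS(M/O)$.
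\end{rem}

\begin{rem}
For $T=1$, part (b) is an analogue of Quillen's conjecture for $\Delta$. The argument shows, in every finite group, that $\cX(G)^T$ is acyclic only if $C_G(T)$ has characteristic $p$. It does not use the proof of Quillen's conjecture announced in \cite{oai}.
\end{rem}

\section{Examples and Lefschetz modules}

Let $k$ be an algebraically closed field of characteristic $p$. The reduced Lefschetz module $\tL_G(\Delta)=\sum_{i\geq-1}(-1)^iC_i(\Delta;k)$ is an element of the Green ring, and it depends only on the $G$-homotopy type of $\Delta$. Call $V$ a {\it vertex} of $\tL_G(\Delta)$ if some indecomposable module with vertex $V$ has nonzero coefficient.

The Brauer construction $X\mapsto X(V)$ is a bijection from the indecomposable trivial source $kG$-modules with vertex $V$ to the indecomposable projective $k[N_G(V)/V]$-modules. The coefficient of $X$ in $\tL_G(\Delta)$ equals that of $X(V)$ in $\tL_{N_G(V)/V}(\Delta^V)$; see \cite[Thm.~3.2]{br85} and \cite{rob88}.

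Sawabe \cite{sa06} bounded the orders of the vertices of $\tL_G(\Bc(G))$ by the largest order of a noncentric radical subgroup. Maginnis and Onofrei \cite{mo4} identified the summands arising from components of Lie type in characteristic $p$. The next result places no restriction on the components.

\begin{thm}\label{vertices}
Let $G$ have central characteristic $p$ and let $\Delta=\Bc(G)$. For a $p$-subgroup $V$ set $N=N_G(V)$, $C=C_G(V)$ and $L=O^p(F^*(N))$.
\begin{itemize}
\item[(a)] The coefficient in $\tL_G(\Delta)$ of an indecomposable trivial source module $X$ with vertex $V$ equals the coefficient of $X(V)$ in $\tL_{N/V}(\Bc(C))$.
\item[(b)] If $V$ is a vertex, then $V$ is radical and noncentric, $L\neq1$, and $V\in\Syl(C_G(L))$.
\item[(c)] The maximal vertices are exactly the maximal noncentric radical subgroups. In particular, $\tL_G(\Delta)$ is projective if and only if $G$ has local characteristic $p$, and it is zero if and only if $G$ has characteristic $p$.
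\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{main}(a).

\smallskip
(b) By Theorem \ref{main}(b), $V\notin\cX(G)$. So $V$ is not centric and $L\neq1$. A nontrivial $p$-element cannot act trivially on a nonzero projective module. Hence no $p$-element of $N\setminus V$ acts trivially on a complex which is $N$-homotopy equivalent to $\Delta^V$. Since $O_p(N)$ acts trivially on $\Bc(N)$, we get $V=O_p(N)$ and $F^*(N)=VL$.

Let $x$ be a $p$-element of $C_N(L)$. Then
$$[C,x]\leq C_N(VL)=Z(F^*(N))=Z(V)\times Z_0,$$
where $Z_0$ is a $p'$-subgroup of $L$. Working modulo $Z(V)$, for $c\in C$ we have $c^x=cz$ with $z\in Z_0$, and therefore $c^{x^n}=cz^n$ for all $n$. As $x$ is a $p$-element, $z=1$. So $x$ centralizes $C/Z(V)$ and acts trivially on $\Bc(C)$, whose members contain $Z(V)$. It follows that $x\in V$. Thus $V$ is a Sylow $p$-subgroup of its normalizer in $C_G(L)$, and hence of $C_G(L)$.

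\smallskip
(c) By Lemma \ref{basic}(c) and Proposition \ref{maximal}, the maximal noncentric radical subgroups are the maximal $p$-subgroups outside $\cX(G)$. Let $V$ be one of them. Then $\Delta^V\simeq_N\cS(N/V)$, whose reduced Lefschetz module is virtually projective \cite[Thm.~A$'$]{wb87}. Its ordinary character vanishes on $p$-singular elements and is nonzero by Proposition \ref{maximal}. So its Brauer character is nonzero, and $V$ is a vertex. Together with (b) this proves the first assertion. The other two follow, since $G$ has local characteristic $p$ exactly when $\cS(G)\subseteq\cX(G)$, and characteristic $p$ exactly when $1\in\cX(G)$.
\end{proof}

\bigskip
{\it The symmetric groups and $p=2$}\\
Let $T$ be a $2$-subgroup of $S_n$ with $f$ fixed points, where $n\geq2$. Its centralizer is $C_0\times S_f$, where $C_0$ is a direct product of groups $X\wr S_m$ with $X$ a nontrivial $2$-group. Thus $C_0$ has characteristic $2$. The center of a Sylow $2$-subgroup has at most one fixed point, so every $S_n$ has central characteristic $2$. Theorem \ref{main} gives
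$$\mathcal B^{\rm cen}_2(S_n)^T\simeq\mathcal B^{\rm cen}_2(C_0)\times\mathcal B^{\rm cen}_2(S_f)\simeq\mathcal B^{\rm cen}_2(S_f),$$
which is contractible exactly when $f\in\{0,1,2,4\}$.

\smallskip
The group $S_9$ has parabolic characteristic $2$. For $T=\langle(12)(34)(56)\rangle$ the fixed point set is equivalent to three points. On the other hand $\overline C=S_3\times S_3$, and $\widehat{\mathcal S}_2(\overline C)=\mathcal S_2(\overline C)$ is connected. So the formula of \cite[Thm.~4.12]{mo2} is false without a hypothesis on $\overline C$.

For $T=\langle(89)\rangle$ we have $N=C=T\times S_7$, and the fixed point set is $\mathcal B^{\rm cen}_2(S_7)$. Neither $S_7$ nor $A_7$ has parabolic characteristic $2$, so this case is not covered by \cite{mo2,mo4}. The subgroup $R=T\times O_2(A_4)$ is centric and radical in $F^*(C)=T\times A_7$, but $C_N(R)=R\times S_3$. By Theorem \ref{main}(a), the conclusion of Theorem \ref{main}(c) fails here. The extra assumption for $p=2$ therefore cannot be omitted.

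\bigskip
{\it Groups with no local formula}\\
We finish by showing that some hypothesis on $G$ is unavoidable, whatever formula is proposed.

\begin{prop}\label{nonlocal}
\begin{itemize}
\item[(a)] For every $p$ there are groups $G_2\leq G_1$ and a subgroup $T$ of order $p$ with $N_{G_1}(T)=N_{G_2}(T)$, such that $\Bc(G_1)^T$ is contractible and $\Bc(G_2)^T$ is disconnected.
\item[(b)] There are groups $G_1,G_2$ with a common subgroup $T$ of order $2$, such that $\widehat{\mathcal S}_2(G_1)^T$ and $\widehat{\mathcal S}_2(G_2)^T$ have different Euler characteristics, although some isomorphism $N_{G_1}(T)\to N_{G_2}(T)$ fixes $T$ and matches the elements which are $2$-central in $G_1$ with those which are $2$-central in $G_2$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $P=(C_p\times C_p)\wr\langle\sigma\rangle$ with $\sigma$ of order $p$. Its base group $B$ has a basis $a_1,b_1,\dots,a_p,b_p$. Let $Q$ be the kernel of the homomorphism $P\to\mathbb Z/p$ which sends each $b_i$ to $1$ and sends $\sigma$ and each $a_i$ to $0$. Then
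$$C_P(Q)\leq C_P(\langle a_1,\sigma\rangle)=\langle a_1\cdots a_p,\ b_1\cdots b_p\rangle\leq Q.$$
Choose a prime $q\equiv1\pmod p$, and let $G_1=C_q\rtimes P$, where $P$ acts with kernel $Q$. Then $Q=O_p(G_1)$ is centric, so $\Bc(G_1)$ is a cone on $Q$ and all its fixed point sets are contractible. Let $T=\langle a_1\rangle$ and $G_2=N_{G_1}(T)=C_q\rtimes B$. The Sylow $p$-subgroups of $G_2$ are abelian and $T$ is central, so $\Bc(G_2)^T=\Syl(G_2)$ consists of $q$ points.

\medskip
(b) Take a vector space over $\mathbb F_3$ with basis $x_i$, $i\in\mathbb Z/5$. Let $e_i$ fix $x_i$ and negate the other basis vectors, and let $E=\langle e_0,\dots,e_4\rangle\cong2^4$. Let $H=E\rtimes AGL_1(5)$, where the affine group permutes the indices. Write $s\colon i\mapsto2i$, $t=s^2$ and $T=\langle t\rangle$. The Sylow subgroup $E\langle s\rangle\cong C_2\wr C_4$ has center $\langle e_0\rangle$.

Let $V_1$ be the span of the $x_ix_j$, $i\neq j$, in the symmetric square. Let $V_2$ be the direct sum of the exterior square and the permutation module $V_0$ on the two cosets of $E\rtimes D_{10}$ in $H$. Set $G_m=V_m\rtimes H$ and $U_m=C_{V_m}(t)$ for $m=1,2$. The $2$-central elements of $G_m$ are the involutions in the cosets $V_me_i$. Also $N_{G_m}(T)=U_m\rtimes C_H(t)$, with $C_H(t)=C_E(t)\langle s\rangle$.

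The assignments $x_0x_i\mapsto x_0\wedge x_i$ and $x_ix_{2i}\mapsto x_i\wedge x_{2i}$, for $i\neq0$, identify two $E\langle s\rangle$-submodules of dimension $8$. The remaining summands of $U_1$ and $U_2$ are $\langle x_1x_4,x_2x_3\rangle$ and $V_0$. On each of these $C_E(t)$ acts trivially and $s$ swaps two basis vectors. So $U_1\cong U_2$ as $C_H(t)$-modules, which gives the required isomorphism of normalizers.

\smallskip
Let $\mathcal K_m$ be the poset of nonempty commuting sets of $2$-central elements of $G_m$. The map $\tau\mapsto\langle\tau\rangle$ is a $G_m$-homotopy equivalence $\mathcal K_m\to\widehat{\mathcal S}_2(G_m)$ by \cite[Thm.~1]{tw91}. Indeed, the sets contained in a distinguished subgroup $P$ are contracted by $\tau\subseteq\tau\cup\zeta\supseteq\zeta$, where $\zeta$ is the set of $2$-central elements in $Z(P)$.

The poset $\mathcal K_m^T$ is the face poset of a simplicial complex, in which a set with $d$ orbits under $T$ is a $(d-1)$-simplex. Each member of $\mathcal K_m$ is $V_m$-conjugate to a set $\{e_i\mid i\in I\}$. For a $t$-invariant $I$, coprime action shows that the number of $t$-invariant conjugates is
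$$|U_m:C_{U_m}(e_i\mid i\in I)|=3^{n_m(I)}.$$
Now $e_i$ negates exactly those monomials which involve $x_i$. So $n_1(I)$ counts the $t$-orbits of pairs of indices which meet $I$, and $n_2(I)$ counts those orbits which have length two. The values are:
$$\begin{array}{c|cccc}
I&\{0\}&\{1,4\},\ \{2,3\}&\{0,1,4\},\ \{0,2,3\}&\{1,2,3,4\},\ \mathbb Z/5\\ \hline
n_1&2&4&5&6\\
n_2&2&3&4&4
\end{array}$$
The two sets in the last column contribute with opposite signs and cancel. The Euler characteristics are therefore $3^2+2\cdot3^4-2\cdot3^5=-315$ for $G_1$, and $3^2+2\cdot3^3-2\cdot3^4=-99$ for $G_2$.
\end{proof}

\end{document}
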